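\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\ot}{\otimes}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\prolim}{\mathop{\text{``$\varprojlim$''}}}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of monodromic Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

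\begin{document}
\maketitle

\section{Introduction}
The Fourier--Deligne transform is built from an Artin--Schreier sheaf, so it exists only in
positive characteristic. For sheaves with some invariance under homotheties, one can do without
that sheaf. Laumon \cite{Laumon} did so for equivariant sheaves, and Wang \cite{Wang} for
monodromic ones. Wang's functor $\Four_B$ has as its kernel the direct image $B$ of the constant
sheaf on $\bbA^1-\{1\}$. His main theorem \cite[Theorem 3.8]{Wang} says that $\Four_B$ is an
equivalence on monodromic complexes, and gives the inverse as an essentially constant pro-object.
We give a short proof of the whole theorem.

The original proof has three stages. First, the kernel of $\Four_B^2$ is computed away from the
zero section, and the answer is extended across it by a truncation argument and the contraction
lemma $\pi_!\cong 0^!$. Next, $B$ is replaced by its monodromization, which comes from a
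pro-sheaf $I^1$. Finally, $I^1$ is inverted, using fractional ideals in the completed group
algebra of the tame fundamental group and a comparison of tensor product with convolution.
More recently, Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite[Appendix A]{BBMY} defined
the transform by vanishing cycles; they deduce that it is an equivalence from Wang's theorem.
Khan \cite{Khan} extends Laumon's theorem to derived vector bundles, again with the help of the
contraction lemma, and remarks that his method applies to Wang's functor.

Our proof skips all three stages. In \S\ref{sect:comp} we compose $\Four_B$ with the transform
attached to \emph{any} complex on $\bbA^1$ with no compactly supported cohomology. The
computation consists of evaluating one integral in two orders, and the zero section needs no
separate treatment. It applies directly to the kernel of the proposed inverse, so there is nothing
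to monodromize or to invert. In \S\ref{sect:main} we deduce the theorem from the homology of
$\Gm$ by splitting an idempotent. Appendix \ref{append}, which is not used elsewhere, treats the
variant with $\Qlbar$-coefficients that is mentioned without proof in \cite{Wang}.

\subsection{Acknowledgements}
The statement of Theorem \ref{thm:mon} and the case $L=B$ of Theorem \ref{keythm} are due to Wang.
He credits the definition of $\Four_B$ to Drinfeld, and a formula close to \eqref{eq:G} to
Beilinson. Lemma \ref{lem:unit} is \cite[Lemma A.4]{Wang}. We prove it in full, but the idea of
killing $H_1(\Gm)$ by power maps is Verdier's \cite[Lemme 5.2]{Verdier}. Lemma \ref{lem:orth} is
the orthogonality relation behind Fourier--Deligne inversion \cite[1.2.2]{Laumon87}, with
essentially its usual proof. Using complexes on $\bbA^1$ without cohomology in place of the
exponential is familiar from the theory of exponential sheaves (cf.~\cite[\S 4]{KS}, \cite{Virk}).

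\subsection{Notation and terminology}
The hypotheses are those of \cite{Wang}. Thus $k$ is any field, of characteristic $p\ge 0$, and
the coefficient ring $R$ is a finite commutative $\bbZ/\ell^r$-algebra with $\ell\ne p$ prime.
We are given a vector bundle $V$ of rank $d$ on a $k$-scheme $S$ of finite type, with dual
$V^\vee$. Products of bundles are taken over $S$, and functors are derived. We write $D^b_c$ for
the bounded constructible derived category, and $D_{ctf}$ for its objects of finite Tor-dimension.
Let $j:\Gm\hookrightarrow\bbA^1$ be the inclusion, $\iota$ the inversion of $\Gm$, and
$e_n(\lambda)=\lambda^n$. The letters $m,n$ denote positive integers invertible in $k$.

For a morphism $\phi$ we write $L(\phi)$ for $\phi^*L$, and $\int_x$ denotes the direct image with
compact support along the projection that forgets the coordinate $x$. Base change, the projection
formula and transitivity of direct images allow us to substitute into integrals, take out factors,
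and change the order of integration. All these isomorphisms are functorial in the integrands.
In this notation, the convolution of $K\in D_{ctf}(\Gm)$ with $M\in D^b_c(V)$ is
\[ (K*M)(v)=\int_{\lambda\in\Gm}K(\lambda)\ot M(\lambda^{-1}v). \]

Following Verdier \cite{Verdier}, we call $M\in D^b_c(V)$ \emph{monodromic} if, for each
$v\in V(\bar k)$, the cohomology sheaves of $M(\lambda v)$ are tame local systems on
$\mathbb{G}_{m,\bar k}$. Such complexes form a triangulated subcategory $D^b_\mon(V)$, stable
under truncations and direct summands.

Apart from the standard formalism of \'etale cohomology, the proof quotes one fact:
\emph{idempotents split in a triangulated category with a bounded $t$-structure} \cite{LC}.

\section{The functors $\Four_L$ and their compositions}\label{sect:comp}

For $L\in D_{ctf}(\bbA^1)$, define $\Four_L:D^b_c(V)\to D^b_c(V^\vee)$ by
\[ (\Four_LM)(\xi)=\int_v L(\brac{v,\xi})\ot M(v)\,[d]. \]
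The same symbol denotes the analogous functor from $V^\vee$ to $V$. Say that $L$ has
\emph{mean zero} if $\int_tL(t)=0$.

Let $B=u_*R$, where $u:\bbA^1-\{1\}\hookrightarrow\bbA^1$. Purity gives an exact triangle
\begin{equation}\label{eq:B}
 1_!R(-1)[-2]\to R\to B\to 1_!R(-1)[-1].
\end{equation}
The first arrow is an isomorphism on compactly supported cohomology, since the class of a point
generates $H^2_c(\bbA^1_{\bar k},R(1))$. So $B$ has mean zero, and so does its translate $j_*R$.

\begin{thm}\label{keythm}
For $L$ of mean zero and $M\in D^b_c(V)$ there are isomorphisms, functorial in $L$ and $M$,
\begin{align*}
 \Four_L\Four_B M&\cong j^*L*M\,(-d)[1],\\
 \Four_B\Four_L M&\cong \iota^*j^*L*M\,(-d)[1].
\end{align*}
\end{thm}

We will apply the following lemma twice.

\begin{lem}\label{lem:orth}
Let $q:E\to X$ be a vector bundle of rank $c$, let $a$ be a function on $X$, and let $s$ be a
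section of $E^\vee$ with zero scheme $i:Z\hookrightarrow X$. Regard $a+s$ as a function on $E$.
For $L$ of mean zero there is an isomorphism, functorial in $L$,
\[ q_!L(a+s)\cong i_!i^*L(a)\,(-c)[-2c]. \]
\end{lem}
\begin{proof}
On the fiber over a geometric point outside $Z$, the function $a+s$ is one of a system of affine
coordinates. Integrating over that coordinate first gives zero. Hence the left side is supported
on $Z$. Over $Z$ the integrand is $q^*L(a)$, and $q_!q^*\cong(-c)[-2c]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{keythm}]
Let $P$ and $Q$ have mean zero. For $v,w\in V$, $\xi\in V^\vee$ and $t,\lambda\in\bbA^1$, put
\begin{equation}\label{eq:phase}
 \phi=\brac{w,\xi}+\lambda\bigl(t-\brac{v,\xi}\bigr)=\lambda t+\brac{w-\lambda v,\xi},
\end{equation}
and consider the complex on $V$ given by
\[ \Sigma(w)=\int_{v,\xi,t,\lambda}Q(\phi)\ot P(t)\ot M(v). \]

Integrate over $\lambda$ first. By the first expression in \eqref{eq:phase}, Lemma \ref{lem:orth}
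imposes $t=\brac{v,\xi}$, and
\begin{align*}
 \Sigma&\cong\int_{v,\xi}Q(\brac{w,\xi})\ot P(\brac{v,\xi})\ot M(v)\,(-1)[-2]\\
 &\cong\Four_Q\Four_PM\,(-1)[-2d-2].
\end{align*}

Now integrate over $\xi$ first. By the second expression in \eqref{eq:phase}, the lemma imposes
$w=\lambda v$, and
\[ \Sigma\cong\theta_!(C\boxtimes M)(-d)[-2d],\qquad C(\lambda)=\int_tQ(\lambda t)\ot P(t), \]
where $\theta:\bbA^1\times V\to V$ is scalar multiplication. Since $P$ has mean zero, $C$ vanishes
at $\lambda=0$. So $C\cong j_!j^*C$ and $\theta_!(C\boxtimes M)\cong j^*C*M$. Comparing the two
results, we get
\begin{equation}\label{eq:PQ}
 \Four_Q\Four_PM\cong j^*C*M\,(1-d)[2],
\end{equation}
functorially in $P$, $Q$ and $M$.

It remains to compute $j^*C$. For $\lambda\in\Gm$ we have $\int_tL(\lambda t)=0$, so the last arrow
of \eqref{eq:B} induces an isomorphism on $\Gm$, functorial in $L$,
\[ \int_tL(\lambda t)\ot B(t)\cong L(\lambda)(-1)[-1]. \]
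This is $j^*C$ when $(Q,P)=(L,B)$. When $(Q,P)=(B,L)$, the substitution $t\mapsto\lambda^{-1}t$
turns $j^*C$ into the same integral with $\lambda^{-1}$ in place of $\lambda$.
\end{proof}

\begin{rem}
Taking $L=B$ gives Wang's formula for $\Four_B^2$ \cite[Theorem 2.1]{Wang}. If $P=Q$ is an
Artin--Schreier sheaf, then $C$ is supported at $\lambda=-1$ and \eqref{eq:PQ} is Fourier--Deligne
inversion.
\end{rem}

\section{Properties of $\Four_B$ on monodromic complexes}\label{sect:main}

Let $I_n=e_{n!}R$, the local system on $\Gm$ with fiber $R[\mu_n]$ at $1$. The trace maps
$e_{m!}R\to R$ give transition maps $I_{nm}\to I_n$, and $I^0=\prolim I_n$ is the pro-sheaf so
denoted in \cite{Wang}. Since $\iota$ commutes with the power maps, $\iota^*I_n\cong I_n$
compatibly with the transition maps. Since $e_n$ extends to a finite endomorphism of $\bbA^1$,
the complex $j_*I_n\cong e_{n!}j_*R$ has mean zero.

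Write $\pr$ and $\pr^\vee$ for the projections of $V^\vee\times_SV$ to $V$ and $V^\vee$, and $\mu$
for the pairing.

\begin{thm}\label{thm:mon}
(i) The functor $\Four_B$ sends $D^b_\mon(V)$ to $D^b_\mon(V^\vee)$ and is an equivalence between
these categories.
\smallskip

\noindent(ii) For every $N\in D^b_\mon(V^\vee)$, the pro-object
\begin{equation}\label{eq:G}
 G(N)=\pr_!(\pr^{\vee,*}N\ot\mu^*j_*I^0)(d+1)[d+1]
\end{equation}
is essentially constant, that is, isomorphic to an object of $D^b_\mon(V)$.
\smallskip

\noindent(iii) The resulting functor $G:D^b_\mon(V^\vee)\to D^b_\mon(V)$ is a quasi-inverse of
$\Four_B$.
\end{thm}

We need two lemmas on averaging along orbits. For $M\in D^b_c(V)$ put $T_nM=I_n*M(1)[2]$, so that
\begin{equation}\label{eq:T}
 (T_nM)(v)=\int_{\lambda\in\Gm}M(\lambda^{-n}v)\,(1)[2].
\end{equation}
Applying $e_{n!}$ to the class $1_!R\to R(1)[2]$ of the point $1\in\Gm$ gives maps
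$1_!R\to I_n(1)[2]$. They are compatible with the transition maps because $e_m(1)=1$. By
convolution we obtain a functorial morphism $\eta=(\eta_n):M\to\prolim T_nM$.

\begin{lem}\label{lem:unit}
If $M$ is monodromic, then $\eta$ is an isomorphism of pro-objects.
\end{lem}
\begin{proof}
The claim is that $\varinjlim\Hom(T_nM,X)\to\Hom(M,X)$ is bijective for all $X\in D^b_c(V)$.
By truncation and the five lemma, we may assume that $M$ is a sheaf. Its stalks have bounded
cardinality, so its monodromy along the orbits has bounded order. This monodromy is tame, so for
all sufficiently divisible $n$ the sheaf $M(\lambda^{-n}v)$ is constant on
$\mathbb{G}_{m,\bar k}$ for every $v\in V(\bar k)$.

For such $n$, the stalk $(T_nM)_v$ is the homology of $\Gm$ with constant coefficients $M_v$, by
\eqref{eq:T}. It consists of $H_0=M_v$ in degree $0$ and $H_1=M_v(1)$ in degree $-1$, and $\eta_n$
maps $M_v$ isomorphically to $H_0$. Therefore $\eta_n$ and the truncation map
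$\tau_{\le-1}T_nM\to T_nM$ define an isomorphism of projective systems
\[ M\oplus\cH^{-1}(T_nM)[1]\cong T_nM. \]
The transition map from $nm$ to $n$ acts on $H_1$ as push-forward by $e_m$, which is
multiplication by $m$. It thus vanishes on the second summand when $m=\ell^r$, so that summand is
zero as a pro-object.
\end{proof}

If a constant object $X$ is isomorphic to $\prolim X_n$, then $X$ is a direct summand of some
$X_n$. Indeed, the inverse of $X\to\prolim X_n$ is represented by a map $X_n\to X$, and this map
is left inverse to $X\to X_n$.

\begin{lem}\label{lem:pres}
For every $L\in D_{ctf}(\bbA^1)$, the functor $\Four_L$ preserves monodromicity.
\end{lem}
\begin{proof}
For any complex $X$, substituting $\lambda\mapsto a\lambda$ in \eqref{eq:T} gives
$(T_nX)(a^nv)\cong(T_nX)(v)$ on $\Gm\times V$. So on each orbit $T_nX$ is trivialized by the tame
covering $e_n$, and $T_nX$ is monodromic.

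The substitution $v\mapsto\lambda v$ gives $\Four_L(K*M)\cong\iota^*K*\Four_LM$ for any $K$, and
hence $\Four_LT_nM\cong T_n\Four_LM$. If $M$ is monodromic, it is a summand of some $T_nM$ by
Lemma \ref{lem:unit}. Then $\Four_LM$ is a summand of the monodromic complex $T_n\Four_LM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Put $F=\Four_B$ and $G_n=\Four_{j_*I_n}(d+1)[1]$, so that $G=\prolim G_n$. By
Lemma \ref{lem:pres}, $F$ and $G_n$ preserve monodromicity. Theorem \ref{keythm} with $L=j_*I_n$,
applied to $V$ and to $V^\vee$, gives $G_nF\cong T_n$ and $FG_n\cong T_n$, compatibly with the
transition maps. Lemma \ref{lem:unit} then gives functorial isomorphisms of pro-objects
\begin{equation}\label{eq:inv}
 GF(M)\cong M,\qquad FG(N)\cong N
\end{equation}
for monodromic $M$ and $N$, where $F$ acts on pro-objects termwise.

For monodromic $M$ and $M'$, consider
\[ \Hom(M,M')\xrightarrow{F}\Hom(FM,FM')\xrightarrow{G}\Hom(GFM,GFM'). \]
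The composite is bijective by the first isomorphism in \eqref{eq:inv}, and the right arrow is
injective by the second. So $F$ is fully faithful on $D^b_\mon(V)$.

Let $N\in D^b_\mon(V^\vee)$. By \eqref{eq:inv}, $N$ is a summand of $F(G_nN)$ for some $n$. By full
faithfulness, the corresponding idempotent comes from an idempotent of $G_nN$. The latter splits
in $D^b_c(V)$ by \cite{LC}. Its image $M$ is monodromic and satisfies $FM\cong N$, which proves
(i). Now $G(N)\cong GF(M)\cong M$, which proves (ii), and (iii) is \eqref{eq:inv}.
\end{proof}

\begin{rem}
The theorem also holds with $D_{ctf}$ in place of $D^b_c$, since $F$ and $G_n$ preserve finite
Tor-dimension and $G(N)$ is a summand of some $G_nN$.
\end{rem}

\appendix

\section{The $\ell$-adic case}\label{append}

Let $R=\Qlbar$, with the same definition of monodromic. Nothing changes in \S\ref{sect:comp}.
The pro-sheaf $I^0$ has to be enlarged, however: with the sheaves $e_{n!}R$, formula \eqref{eq:G}
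would give $N\oplus N(1)[1]$ for $d=0$.

\subsection{The pro-sheaf $I^0$}
Let $\gamma$ be a topological generator of the tame fundamental group $\bbT$ of
$\mathbb{G}_{m,\bar k}$, and put $\Lambda=R[\gamma^{\pm1}]$. Given $b\ge1$ and a finite set
$\Xi=\Xi^{-1}$ of continuous characters of $\bbT$, put
$f=\prod_{\chi\in\Xi}(\gamma-\chi(\gamma))^b$. The module $\Lambda/f$ defines a tame local system
$I_f\cong\iota^*I_f$ on $\mathbb{G}_{m,\bar k}$. With its vector $1$, it is universal among
pointed representations of $\bbT$ with constituents in $\Xi$ and Jordan blocks of size at most $b$.
This description does not involve $\gamma$. So if $\Xi$ is Galois stable, the action extends to
$\bbT\rtimes\Gal(\bar k/k)$ with the Galois group fixing $1$, and $I_f$ is defined over $k$.

Let $I^0=\prolim I_f$, where $f$ runs over the polynomials with $\Xi$ Galois stable, ordered by
divisibility. Put $T_fM=I_f*M(1)[2]$. The vector $1$ gives a map
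$R\to1^*I_f\cong1^!I_f(1)[2]$, and hence $\eta_f:M\to T_fM$.

\begin{prop}
With this $I^0$, Theorem \ref{thm:mon} holds for $R=\Qlbar$.
\end{prop}
\begin{proof}
The argument of \S\ref{sect:main} applies once we know that $j_*I_f$ has mean zero, that $T_fX$ is
always monodromic, and that Lemma \ref{lem:unit} holds.

Over $\bar k$, the sheaf $I_f$ is a successive extension of Kummer sheaves $\cL_\chi$. Each
$j_*\cL_\chi$ has mean zero: we know this for $\chi=1$, and otherwise $j_*\cL_\chi=j_!\cL_\chi$ and
$H^*_c(\Gm,\cL_\chi)=0$. Multiplicativity of $\cL_\chi$ gives
$(\cL_\chi*X)(av)\cong\cL_\chi(a)\ot(\cL_\chi*X)(v)$, so $T_fX$ is monodromic.

For Lemma \ref{lem:unit}, we may again take $M$ to be a monodromic sheaf. First, $M(\lambda v)$ is a
tame local system for every geometric point $v$, closed or not. Indeed, by the
Grothendieck--Ogg--Shafarevich formula, a constructible sheaf on $\Gm$ is a tame local system if and
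only if its $H^0_c$ and its Euler characteristic vanish. This is a constructible condition on $v$,
and it holds at the closed points.

Monodromy along the orbit now makes $M_v$ a $\Lambda$-module. The stalk $(T_fM)_v$ is the homology
of $\Gm$ with coefficients in $I_f(\lambda)\ot M(\lambda^{-1}v)$, which is
$\Tor^\Lambda_*(\Lambda/f,M_v)$. So it consists of $M_v/fM_v$ in degree $0$ and $\ker(f|M_v)$ in
degree $-1$. The map $\eta_f$ is the projection to $M_v/fM_v$, and the transition map from $f^2$ to
$f$ is multiplication by $f$ in degree $-1$. The proof of Lemma \ref{lem:unit} therefore goes
through if a single $f$ kills every $M_v$.

To find one, work over $\bar k$ and allow all $\Xi$. The locus where $fM_v=0$ is the locus where
$M\to\cH^0(T_fM)$ is injective, so it is constructible. These loci form a directed family covering
$V_{\bar k}$. By compactness of the constructible topology, one of them is all of $V_{\bar k}$.
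Hence the Jordan blocks of the $M_v$ have bounded size, and only finitely many characters occur.
Since $M$ is defined over $k$, these characters and their inverses form a Galois stable set $\Xi$,
as required.
\end{proof}

\begin{thebibliography}{BBMY26}

\bibitem[BBMY26]{BBMY}
R.~Bezrukavnikov, P.~Boixeda Alvarez, M.~McBreen, and Z.~Yun,
\emph{Affine Springer fiber and the small quantum group}, arXiv:2604.11966.

\bibitem[Kha23]{Khan}
A.~A.~Khan, \emph{The derived homogeneous Fourier transform}, arXiv:2311.13270.

\bibitem[KS11]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and
motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem[Lau87]{Laumon87}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture
de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

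\bibitem[Lau03]{Laumon}
G.~Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France \textbf{131}
(2003), 527--551.

\bibitem[LC07]{LC}
J.~Le and X.-W.~Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310}
(2007), 452--457.

\bibitem[Ver83]{Verdier}
J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque
\textbf{101--102} (1983), 332--364.

\bibitem[Vir26]{Virk}
R.~Virk, \emph{Realizations of exponential sheaves and Fourier transform}, arXiv:2605.14904.

\bibitem[Wan15]{Wang}
J.~Wang, \emph{A new Fourier transform}, Math. Res. Lett. \textbf{22} (2015), 1541--1562;
arXiv:1402.5555.

\end{thebibliography}

\end{document}
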